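\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\oo}{^{\circ}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\FF}{\mathbb F}

\title[Strongly embedded subgroups in odd type]
{Strongly Embedded Subgroups in Groups of finite Morley rank of Odd Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

According to the Algebraicity Conjecture of Cherlin and Zilber, every infinite
simple group of finite Morley rank is algebraic. The conjecture is known for
groups containing an infinite elementary abelian $2$-group \cite{ABC}. The
remaining groups are of \emph{degenerate type}, with finite Sylow
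$2$-subgroups, or of \emph{odd type}, with Sylow $2$-subgroups that are finite
extensions of a nontrivial divisible abelian $2$-group. In odd type, as for
finite groups, the general methods of classification leave over the case of a
strongly embedded subgroup. The finite case was settled by Bender \cite{Be}.
The expected analog of his theorem is that a group of odd type with a strongly
embedded subgroup has $2$-rank one.

Burdges, Cherlin and Jaligot \cite{BCJ} proved that the Pr\"ufer $2$-rank is
one when the group is minimal connected simple. We show that no simplicity,
minimality, or other inductive assumption on the ambient group is needed, and
that the strongly embedded subgroup need not be solvable.

\begin{theorem}\label{main}
Let $G$ be a group of finite Morley rank and odd type, and let $M$ be a
definable strongly embedded subgroup of $G$. Suppose that one of the following
holds.
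\begin{enumerate}
\item[(I)] $M$ contains only finitely many involutions.
\item[(II)] Every definable simple section of $M$ on which some $2$-torus of
$M$ acts nontrivially is algebraic.
\end{enumerate}
Then $G$ has $2$-rank one, and in particular Pr\"ufer $2$-rank one.
\end{theorem}

The principal consequences are as follows.

\begin{theorem}\label{application}
Let $G$ be a group of finite Morley rank and odd type.
\begin{enumerate}
\item If $G$ has a definable strongly embedded subgroup $M$ with $M\oo$
solvable, then $G$ has $2$-rank one. More generally, it suffices that some
involution lie in a connected definable normal $K$-subgroup of $M$.
\item If $G$ is a simple $L^*$-group satisfying $\mathrm{NTA}_2$, of $2$-rank
at least two, then $G$ has no definable strongly embedded subgroup.
\item If $G$ is a simple $L^*$-group satisfying $\mathrm{NTA}_2$, of $2$-rank
at least three, then $G=\langle C\oo(v):v\in V^\#\rangle$ for every four-group
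$V\le G$.
\end{enumerate}
\end{theorem}

We explain the terminology. A proper subgroup $M$ is \emph{strongly embedded}
if it contains an involution and $M\cap M^g$ contains none for $g\notin M$. The
\emph{$2$-rank} is the largest rank of an elementary abelian $2$-subgroup. A
\emph{$p$-torus} is a divisible abelian $p$-group, and the \emph{Pr\"ufer
$2$-rank} is the $2$-rank of a maximal $2$-torus. Simple groups are understood
to be infinite. A subgroup \emph{acts} on a section $H/H_0$ if it normalizes
both $H$ and $H_0$. A \emph{$K$-group} is a group whose definable simple
sections are algebraic. In an \emph{$L^*$-group} of odd type, each proper
definable simple section is algebraic or of degenerate type. The condition
$\mathrm{NTA}_2$ of \cite{BC22} says that definable automorphism groups of
definable simple sections of degenerate type are of degenerate type.

The theorem of \cite{BCJ} is a special case of Theorem \ref{application} (1).
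It was given another proof in \cite[\S11]{ABF}, and it has been extended in
several directions. Deloro and Jaligot \cite{DJ} treated a solvable strongly
embedded subgroup of a nonsolvable $N_\circ^\circ$-group, that is, a group in
which $N\oo(A)$ is solvable for each nontrivial connected definable abelian
subgroup $A$. Theorem \ref{application} (1) removes this assumption on
normalizers. Alt{\i}nel, Corredor and Deloro \cite{ACD} treated quasi-Frobenius
pairs. There $M\oo$ centralizes an involution and meets its other conjugates
trivially. Part (I) of Theorem \ref{main} removes the assumption on
intersections.

Burdges and Cherlin \cite{BC08} studied simple $L^*$-groups. They proved the
conclusion of Theorem \ref{application} (3) for $K^*$-groups and for
$L^*$-groups without unipotent torsion, and they noted that the analog of
\cite{BCJ} was not known in the presence of degenerate sections. The problem is
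surveyed in \cite[\S3 and Appendix A]{Ch24}. The main theorem of their draft
\cite{BC22} states that a simple $L^*$-group of odd type with
$\mathrm{NTA}_2$ and Pr\"ufer $2$-rank at least three is algebraic or has a
definable strongly embedded subgroup. Theorem \ref{application} (2) excludes
the second alternative, so, granting that theorem, all such groups are
algebraic. Our proofs do not depend on \cite{BC22}.

The bound in Theorem \ref{main} is attained by $\FF^+\rtimes\FF^\times$ and by
$\FF^2\rtimes\SL_2(\FF)$, with $\FF$ algebraically closed of characteristic not
two. We do not prove the theorem with both (I) and (II) omitted. What we show is
that in any counterexample, $M$ has infinitely many involutions and also has a
nonalgebraic simple section on which a $2$-torus acts nontrivially.

In the next section we deduce Theorem \ref{application} and set up the action
of $G$ on the cosets of $M$. Section \ref{background} collects the quoted
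results. Case I is treated in \S\ref{central}, and Case II in
\S\S\ref{caseII}--\ref{conclusion}. The use of this permutation action, of
elements inverted by an involution, and of $p$-subgroups chosen maximal subject
to fixing several points goes back to Bender \cite{Be}. In place of his
counting arguments we attach a conjugacy class of the finite group $M/M\oo$ to
each fixed point of an element. Under suitable conditions distinct fixed points
receive distinct labels, so that there are only finitely many of them. In Case
I this forces the generic product of two involutions to have order three. In
Case II it produces a $p$-subgroup with finitely many fixed points, to which
the normalizer condition applies. The characteristic zero unipotence theory and
the analysis of intersections of Borel subgroups used in \cite{BCJ} play no
role.

\section{Preliminaries}\label{preliminaries}

We write $d(X)$ for the definable hull of $X$, and call a group without
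involutions a \emph{$2^\perp$-group}. The general facts cited by number are
stated in \S\ref{background}.

\subsection{Theorem \ref{application}}

We begin with the standard consequences of strong embedding.

\begin{fact}[{\cite[10.19]{BN}}]\label{SE}
Let $M$ be a definable strongly embedded subgroup of a group $G$ of finite
Morley rank. Then $M$ contains a Sylow $2$-subgroup of $G$, the involutions of
$G$ are conjugate, and the involutions of $M$ are conjugate in $M$.
\end{fact}

\begin{lemma}\label{normal}
Let $G$ be of odd type, with a definable strongly embedded subgroup $M$. A
connected definable normal subgroup $N$ of $M$ which contains an involution
contains every $2$-torus of $M$.
\end{lemma}
\begin{proof}
Let $T_0$ be a maximal $2$-torus of $N$, and extend it to a maximal $2$-torus
$T$ of $M$. Each involution of $T$ lies in $N$ by Fact \ref{SE}, and hence in
$T_0$ by Fact \ref{torality} (2). As $T_0$ is a direct factor of $T$, we get
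$T=T_0$. The maximal $2$-tori of $M$ are conjugate, so all lie in $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{application}, assuming Theorem \ref{main}]
For (1), note that $M\oo$ contains an involution, so the first assertion is a
case of the second. Let $N$ be the given normal $K$-subgroup, and let $H/H_0$
be a definable simple section of $M$ on which a $2$-torus $T_1\le M$ acts
nontrivially. By Lemma \ref{normal} we have $[H,T_1]\le H\cap N$. Hence
$H\cap N\not\le H_0$, and $H/H_0\simeq (H\cap N)/(H_0\cap N)$ is algebraic. So
(II) holds.

In (2), every proper definable subgroup satisfies (II), since by
$\mathrm{NTA}_2$ a $2$-torus acts trivially on a simple section of degenerate
type.

For (3), we quote \cite[Theorem 4.3]{BC08}: in a simple $L^*$-group of odd type
and $2$-rank at least three, if $\langle C\oo(v):v\in V^\#\rangle$ is a proper
subgroup then its normalizer is strongly embedded. Now apply (2).
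\end{proof}

\subsection{The context of Theorem \ref{main}}

Let $G$ and $M$ be as in Theorem \ref{main}, and let $T\le M$ be a maximal
$2$-torus of $G$. Then $N(T)\le M$, and $G=G\oo N(T)$ by the Frattini argument.
So $M\cap G\oo$ is strongly embedded in $G\oo$. It inherits (I) or (II), and
$G\oo$ contains all the involutions of $G$. We may therefore assume from now on
that
\[ \text{$G$ is connected.} \]
The rest of this section uses neither (I) nor (II).

\begin{notation}\
\begin{enumerate}
\item $\Omega$ is the space of right cosets of $M$, with the action of $G$
written $\alpha\mapsto\alpha^g$. The stabilizers of one and of two points are
$G_\alpha$ and $G_{\alpha\beta}$. In the second notation we always assume
$\alpha\ne\beta$.
\item $\Fix(X)$ is the set of points of $\Omega$ fixed by $X$.
\item $I$ is the set of involutions of $G$, and $I_\alpha=I\cap G_\alpha$.
\item For $w\in I\setminus I_\alpha$, set
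$K(\alpha,w)=\{k\in G_\alpha:k^w=k^{-1}\}$.
\end{enumerate}
\end{notation}

The set $\Omega$ is infinite, and $I$ has Morley degree one. Each involution
fixes exactly one point. So $C(i)\le G_\alpha$ for $i\in I_\alpha$, and each
$G_{\alpha\beta}$ is a $2^\perp$-group. The next two lemmas are classical in
substance; compare \cite{Be} and \cite[\S10.5]{BN}.

\begin{lemma}\label{midpoint}
Let $i\in I_\alpha$ and $j\in I_\beta$, with $\alpha\ne\beta$. Then $C(ij)$ is
a $2^\perp$-group, and there is a unique involution $w$ with $i^w=j$. Hence any
two points are interchanged by an involution, and each coset $C(i)g$ with
$g\notin G_\alpha$ contains exactly one involution.
\end{lemma}
\begin{proof}
Set $x=ij$, and let $S$ be a Sylow $2$-subgroup of $C(x)\langle i\rangle$
containing $i$. Then $S$ fixes a point, which must be $\alpha$. If $C(x)$
contains an involution, then $S\cap C(x)$ contains an involution $t$. In that
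case $x\in C(t)\le G_\alpha$, and $j=ix$ fixes $\alpha$, a contradiction.

So $x$ has a unique square root $y$ in $C(x)$, and $y\in d(x)$ is inverted by
$i$ (Fact \ref{lifting}). Then $w=iy$ is an involution and $i^w=iy^2=j$.
Conversely, if $w'$ is an involution with $i^{w'}=j$, then $(iw')^2=x$, and so
$iw'=y$.
\end{proof}

\begin{lemma}\label{transversal}
Let $w\in I\setminus I_\alpha$, $\beta=\alpha^w$, and $K=K(\alpha,w)$.
\begin{enumerate}
\item $K\subseteq G_{\alpha\beta}$, and $d(k)\subseteq K$ for $k\in K$.
\item $Kw$ is the set of involutions interchanging $\alpha$ and $\beta$.
\item For $i\in I_\alpha$, the set $K$ meets each right coset of $C(i)$ in
$G_\alpha$ exactly once.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two points are immediate. For $m\in G_\alpha$, the map $k\mapsto kw$
is a bijection from $K\cap C(i)m$ to $I\cap C(i)mw$, so Lemma \ref{midpoint}
gives the third.
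\end{proof}

The following degree argument is of the kind introduced in \cite{BBC}.

\begin{lemma}\label{connected}
Let $i\in I_\alpha$ and $\beta\ne\alpha$.
\begin{enumerate}
\item $C(i)$ is connected. In particular $I_\alpha\subseteq G_\alpha\oo$.
\item $G_\alpha\oo=C(i)\,G_{\alpha\beta}\oo$, and $M/M\oo$ has odd order.
\item If $G$ has Pr\"ufer $2$-rank one, then it has $2$-rank one.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By Lemma \ref{midpoint}, multiplication is a definable bijection from
$C(i)\times(I\setminus I_\alpha)$ to $G\setminus G_\alpha$. The latter set has
degree one, and hence so does $C(i)$.

2. By Lemma \ref{transversal} we have $G_\alpha=C(i)G_{\alpha\beta}$. So
$G_\alpha$ is a finite union of double cosets $C(i)xG_{\alpha\beta}\oo$ with
$x\in G_{\alpha\beta}$. These are translates of one another, so all have full
rank, and only one of them lies in $G_\alpha\oo$. Also the $2^\perp$-group
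$G_{\alpha\beta}$ covers $G_\alpha/G_\alpha\oo$, which has odd order by Fact
\ref{lifting}.

3. Let $j$ be an involution of the connected group $C(i)$. By Fact
\ref{torality}, $j$ lies in a maximal $2$-torus of $C(i)$, and this torus also
contains $i$. So $j=i$.
\end{proof}

We now introduce the labels on fixed points.

\begin{notation}
Set $W=M/M\oo$. For $\gamma=Mg\in\Omega$ and $x\in G_\gamma$, let
$\rho_\gamma(x)$ be the conjugacy class of $gxg^{-1}M\oo$ in $W$.
\end{notation}

This does not depend on the choice of $g$, and it is a definable function of
$(\gamma,x)$. We have $\rho_{\gamma^h}(x^h)=\rho_\gamma(x)$ for $h\in G$. The
class $\rho_\gamma(x)$ depends only on the coset $xG_\gamma\oo$, and is trivial
exactly when $x\in G_\gamma\oo$.

\begin{lemma}\label{labels}
Let $p$ be a prime dividing $|W|$, and let the involution $w$ interchange the
points $\gamma\ne\delta$. Then $K(\gamma,w)$ contains a $p$-element
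$k\notin G_\gamma\oo$, and for any such element
$\rho_\gamma(k)\ne\rho_\delta(k)$.
\end{lemma}
\begin{proof}
By Lemmas \ref{transversal} and \ref{connected}, some $k_0\in K(\gamma,w)$ has
order $p$ modulo $G_\gamma\oo$. By Fact \ref{lifting} we find $k$ in $d(k_0)$.
Now $\rho_\delta(k)=\rho_\gamma(k^w)=\rho_\gamma(k^{-1})$, and in a finite
group of odd order no nontrivial element is conjugate to its inverse.
\end{proof}

\section{Background material}\label{background}

Throughout this section $H$ is a group of finite Morley rank and $p$ is a
prime. We use Zilber's theorem that a family of connected definable subgroups
generates a connected definable subgroup \cite[\S5.4]{BN} without further
comment.

\subsection{Torsion and Sylow subgroups}

A \emph{$p$-unipotent} group is a connected definable solvable $p$-group of
bounded exponent, and $U_p(H)$ is the largest normal $p$-unipotent subgroup of
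$H$. We say that $H$ has \emph{$p^\perp$ type} if it has no nontrivial
$p$-unipotent subgroup. A \emph{decent torus} is the definable hull of a
divisible abelian torsion group. A \emph{Sylow $p$-subgroup} is a maximal
solvable $p$-subgroup.

\begin{fact}[{\cite[Exercises, pp.~72, 93]{BN}}]\label{lifting}
If $H_0$ is a definable normal subgroup of $H$ and $xH_0$ is a $p$-element of
$H/H_0$, then $d(x)\cap xH_0$ contains a $p$-element. If $H$ is a
$2^\perp$-group, then each $x\in H$ has a unique square root in $H$, and this
root lies in $d(x)$.
\end{fact}

\begin{fact}[{\cite[\S10.3]{BN}, \cite{PW}}]\label{sylow2}
The Sylow $2$-subgroups of $H$ are conjugate. If $S$ is one of them and $H_0$
is a definable normal subgroup, then $S\cap H_0$ and $SH_0/H_0$ are Sylow
$2$-subgroups of $H_0$ and $H/H_0$.
\end{fact}

\begin{fact}\label{tori}\
\begin{enumerate}
\item \cite{Ch05} The maximal decent tori of $H$ are conjugate. Hence the
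maximal $p$-tori are conjugate, and every decent torus of $H$ centralizes some
maximal $2$-torus of $H$.
\item \cite[6.16]{BN} A connected definable group which normalizes a $p$-torus
centralizes it.
\item \cite[Lemma 3.1]{Fr} The maximal decent tori of a definable quotient of
$H$ are the images of the maximal decent tori of $H$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Theorems 3 and 4, and the corollary to Theorem 3]{BC09}}]
\label{torality}\
\begin{enumerate}
\item If $H$ is connected and $a\in H$ is a $p$-element such that $C\oo(a)$ has
$p^\perp$ type, then $a$ lies in a $p$-torus.
\item If $H$ is connected of $p^\perp$ type and $T$ is a maximal $p$-torus,
then every $p$-element of $C_H(T)$ lies in $T$.
\item If $H$ has $p^\perp$ type, then its Sylow $p$-subgroups are conjugate.
\end{enumerate}
\end{fact}

\subsection{Solvable groups and chain conditions}

\begin{fact}[{\cite[\S6.4 and Chapter 9]{BN}}]\label{solvable}
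Let $H$ be connected and solvable. Then $H'$ is definable, connected and
nilpotent, and every $p$-unipotent subgroup of $H$ lies in $U_p(H)$. If $H$ is
nilpotent, then its $p$-elements form a subgroup, which is the central product
of $U_p(H)$ and a $p$-torus.
\end{fact}

\begin{fact}[{\cite[6.20, 6.3]{BN}}]\label{normalizer}
A definable solvable $p$-group of bounded exponent is nilpotent. In a nilpotent
group of finite Morley rank, a definable subgroup of infinite index has
infinite index in its normalizer.
\end{fact}

\begin{fact}[Baldwin--Saxl; {\cite[Chapter 1]{PoSG}}]\label{chain}
The intersections of members of a uniformly definable family of subgroups of
$H$ are definable, and they satisfy the ascending and descending chain
conditions.
\end{fact}

Applied to point stabilizers, this shows that the sets $\Fix(X)$ for
$X\subseteq G$ satisfy the descending chain condition.

\subsection{Semisimple and linear groups}

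The solvable radical $\sigma(H)$ is solvable and definable \cite[7.3]{BN}. When
a simple group of finite Morley rank is algebraic, the field and the
isomorphism may be taken definable \cite{Po88}.

\begin{fact}\label{semisimple}
Let $H$ be connected.
\begin{enumerate}
\item \cite[7.8]{BN} If $\sigma(H)=1$, the socle of $H$ is a direct product of
finitely many definable simple normal subgroups, and has trivial centralizer.
\item \cite[8.4]{BN} If $L$ is a definable normal simple algebraic subgroup of
$H$, then $H=L\times C_H(L)$.
\item \cite{AC} If $H$ is perfect, $Z(H)$ is finite, and $H/Z(H)$ is a simple
algebraic group, then $H$ is algebraic.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[9.5]{BN}}]\label{linear}
Let $H$ be connected, acting definably and faithfully on a connected abelian
group $X$ which has no proper infinite definable $H$-invariant subgroup. If
$Z(H)$ is infinite, then $X$ is a finite dimensional vector space over a
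definable algebraically closed field, and $H$ acts linearly.
\end{fact}

\begin{fact}[{\cite[Th\'eor\`eme 1]{Po01}}]\label{poizat}
Let $\FF$ be a field of finite Morley rank and positive characteristic. A
definable simple subgroup of $\GL_n(\FF)$ is isomorphic to an algebraic group
over a field of that characteristic.
\end{fact}

\begin{lemma}\label{linearsolvable}
Let $\FF$ be an infinite field of finite Morley rank and odd characteristic,
and let $H$ be a connected definable subgroup of $\GL_n(\FF)$. If $H/\sigma(H)$
has finite Sylow $2$-subgroups, then $H$ is solvable.
\end{lemma}
\begin{proof}
Let $\hat H$ be the Zariski closure of $H$. Its solvable radical is closed and
meets $H$ in $\sigma(H)$. So $H/\sigma(H)$ embeds definably in the linear
algebraic group $\hat H/\sigma(\hat H)$. If $H/\sigma(H)\ne1$, then by Fact
\ref{poizat} a simple factor of its socle is algebraic in odd characteristic,
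and so contains a nontrivial $2$-torus.
\end{proof}

\section{Central involutions}\label{central}

\subsection{The setup}

In this section we assume
\[ \text{$M$ has finitely many involutions, and more than one.}
\tag{\bf Case I} \]
We will reach a contradiction, which proves Theorem \ref{main} under hypothesis
(I).

The group $M\oo$ centralizes the involutions of $M$. So by Lemma
\ref{connected}, $C(i)=G_\gamma\oo$ for each $i\in I_\gamma$. The involutions
of $M$ are thus central elements of $M\oo$. Together with the identity they
form an elementary abelian group $A$ of order $2^r$, where $r\ge2$, and $W$
acts regularly on $A^\#$. Also $\rk(I)=\rk(\Omega)$.

\begin{lemma}\label{injective}
Let $x$ be a product of two involutions with different fixed points. Then the
classes $\rho_\gamma(x)$, for $\gamma\in\Fix(x)$, are nontrivial and pairwise
distinct.
\end{lemma}
\begin{proof}
By Lemma \ref{midpoint}, $x$ centralizes no involution. So
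$x\notin G_\gamma\oo$, and $\rho_\gamma(x)$ is nontrivial.

Suppose that $\rho_\gamma(x)=\rho_\delta(x)$ with $\gamma\ne\delta$, and set
$B=G_\gamma\oo$. We can then choose $g$ with $\gamma^g=\delta$ and
$gxg^{-1}\in Bx$. It follows that
\[ (Bg)^x=Bx^{-1}gx=Bx^{-1}(gxg^{-1})g=Bg. \]
By Lemma \ref{midpoint} the coset $Bg$ contains a unique involution. This
involution is centralized by $x$, a contradiction.
\end{proof}

\begin{lemma}\label{Kfinite}
Let $w\in I\setminus I_\gamma$. Then $K(\gamma,w)$ is a transversal for
$G_\gamma\oo$ in $G_\gamma$. Each nontrivial $k\in K(\gamma,w)$ has the same
order as the elements of $\rho_\gamma(k)$, and is a product of two involutions
with different fixed points.
\end{lemma}
\begin{proof}
The first claim is Lemma \ref{transversal} (3). As
$\langle k\rangle\subseteq K(\gamma,w)$, we get
$\langle k\rangle\cap G_\gamma\oo=1$, which gives the order of $k$. This order
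is odd. So the involutions $kw$ and $w$ do not commute, and hence they have
different fixed points.
\end{proof}

\subsection{The generic product of two involutions}

\begin{lemma}\label{genericproduct}
The group $W$ is cyclic of prime order $p=2^r-1$. There is a generic definable
subset $Y$ of $I\times I$, invariant under conjugation, such that for
$(u,v)\in Y$ the product $uv$ has order $p$, has exactly $p-1$ fixed points,
and satisfies the hypothesis of Lemma \ref{injective}.
\end{lemma}
\begin{proof}
For each nontrivial conjugacy class $c$ of $W$, set
\[ X_c=\{(\gamma,u,v)\in\Omega\times I\times I:
 \gamma^u=\gamma^v\ne\gamma,\ \rho_\gamma(uv)=c\}. \]
The condition $\gamma^u=\gamma^v\ne\gamma$ means that $v\notin I_\gamma$ and
$uv\in K(\gamma,v)$. By Lemma \ref{Kfinite}, $X_c$ projects onto the set of all
pairs $(\gamma,v)$ with $\gamma^v\ne\gamma$. Hence
\[ \rk(X_c)\ge\rk(\Omega)+\rk(I)=\rk(I\times I). \]
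By Lemmas \ref{injective} and \ref{Kfinite}, the projection
$(\gamma,u,v)\mapsto(u,v)$ is injective on $X_c$. So its image is generic in
$I\times I$. As $I\times I$ has degree one, the intersection $Y$ of these
finitely many images is generic.

Let $(u,v)\in Y$. By Lemma \ref{Kfinite}, the order of $uv$ is the order of the
elements of $c$, for every nontrivial class $c$. So all nontrivial elements of
$W$ have the same order, which is an odd prime $p$. A finite $p$-group of odd
order acting freely on $A^\#$ is cyclic. Thus $|W|=p$. The element $uv$ has one
fixed point for each of the $p-1$ nontrivial classes, and by Lemma
\ref{injective} it has no others.
\end{proof}

\begin{lemma}\label{three}
$p=3$.
\end{lemma}
\begin{proof}
Fix $(u,v)\in Y$, and set $x=uv$ and $\Delta=\Fix(x)$. Let $H$ be the setwise
stabilizer of $\Delta$. We claim that
\[ \text{any two points of $\Delta$ are interchanged by an involution of $H$.}
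\tag{$*$} \]

Let $w$ be an involution interchanging the points $\gamma\ne\delta$ of
$\Delta$, and set $K=K(\gamma,w)$. This set has $p$ elements and is closed
under powers, so by Lemma \ref{Kfinite} it is a cyclic group of order $p$. It
consists of the products of two elements of $Kw$, so by Lemma
\ref{transversal} (2) it is normal in $G_{\gamma\delta}$. As
$x\in G_{\gamma\delta}$ has order $p$, it centralizes $K$. So $K$ permutes
$\Delta$ and preserves the function $\epsilon\mapsto\rho_\epsilon(x)$. This
function is injective, so $\Delta\subseteq\Fix(K)$. By Lemmas \ref{injective}
and \ref{Kfinite} we have $|\Fix(K)|\le p-1$. Hence $\Delta=\Fix(K)$. As $w$
normalizes $K$, it lies in $H$, and $(*)$ follows.

Now $|\Delta|=2^r-2$ is twice an odd number. An involution of $H$ fixes at most
one point of $\Delta$. Hence it fixes none, and it induces an odd permutation
of $\Delta$.

Suppose that $\Delta$ contains three distinct points $\gamma,\delta,\epsilon$.
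By $(*)$ there are involutions $w_1,w_2,w_3\in H$ taking $\gamma$ to $\delta$,
$\delta$ to $\epsilon$, and $\epsilon$ to $\gamma$, respectively. Then
$w_1w_2w_3$ fixes $\gamma$ and is odd on $\Delta$. So $H\cap G_\gamma$ has a
definable subgroup of index two, and by Fact \ref{lifting} it contains an
involution. This involution fixes a point of $\Delta$, a contradiction. So
$|\Delta|=2$.
\end{proof}

We now have $A^\#=\{i_1,i_2,i_3\}$. As $Y$ is generic and invariant under
conjugation, the set $\{v:(i,v)\in Y\}$ is generic in $I$ for every $i\in I$.
So there is an involution $v$ such that $i_1v$, $i_2v$ and $i_3v$ all have
order three. The relations
\[ (i_1v)^3=(vi_2)^3=(i_1i_2)^2=1 \]
give a homomorphism from $\mathrm{Sym}(4)$ to $G$ taking $(12)$, $(23)$, $(34)$
to $i_1$, $v$, $i_2$. The element $i_3v=i_1i_2v$ is the image of a $4$-cycle,
so it cannot have order three. This contradiction disposes of Case I.

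\section{Case II}\label{caseII}

\subsection{The setup}

By Lemma \ref{connected} (3), it remains to contradict the following.
\[ \text{$M$ satisfies (II), and $G$ has Pr\"ufer $2$-rank at least two.}
\tag{\bf Case II} \]
Among connected groups of odd type with such a subgroup, we take $G$ of minimal
rank.

Condition (II) passes to definable subgroups of $M$. It also passes to the
quotient of $M$ by a definable normal $2^\perp$-subgroup, since by Fact
\ref{sylow2} the $2$-tori of such a quotient lift to $2$-tori of $M$. The
kernel of the action on $\Omega$ is a definable $2^\perp$-group. Factoring it
out preserves the Sylow $2$-subgroups and, by Fact \ref{lifting}, the strong
embedding. So we may suppose that
\[ \text{$G$ acts faithfully on $\Omega$.} \]
We fix a maximal $2$-torus $T$ of $M$.

\begin{lemma}\label{uniqueness}
Let $\alpha\ne\beta$, and let $X$ be a definable subgroup of $G_{\alpha\beta}$
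which is normalized by a maximal $2$-torus of $G_\alpha$ and by a maximal
$2$-torus of $G_\beta$. Then $X=1$.
\end{lemma}
\begin{proof}
The group $H=N\oo(X)$ contains both tori. So it has Pr\"ufer $2$-rank at least
two, and it does not fix $\alpha$. Then $H\cap G_\alpha$ is strongly embedded
in $H$ and satisfies (II). By minimality $H=G$. Thus $X$ is a normal subgroup
fixing a point, and $X=1$.
\end{proof}

\begin{lemma}\label{notori}
The groups $G_{\alpha\beta}$ and their definable quotients contain no
nontrivial decent torus.
\end{lemma}
\begin{proof}
A decent torus of $G_{\alpha\beta}$ is trivial by Fact \ref{tori} (1) and Lemma
\ref{uniqueness}. For quotients apply Fact \ref{tori} (3).
\end{proof}

\subsection{Algebraic sections}

Our first aim is to show that $T$ lies in the solvable radical of $M$. Results
of this kind were proved for $K^*$-groups by Altseimer \cite{Al} and for
$L^*$-groups by Burdges and Cherlin \cite{BC08}. Our hypotheses are different,
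so we give a proof.

\begin{lemma}\label{factorization}
Let $L$ be a simple algebraic group over an algebraically closed field $\FF$ of
characteristic not two, possibly with extra structure of finite Morley rank.
Let $y\in L$ be an involution, and let $C$ be the identity component of its
centralizer. Let $H$ be a connected definable subgroup of $L$ containing no
nontrivial decent torus. Then $L\ne CH$.
\end{lemma}
\begin{proof}
Suppose that $L=CH$. Then $H$ is transitive on $y^L$, and the same
factorization holds with $y$ replaced by any conjugate. Every parabolic
subgroup meets $y^L$, so a parabolic subgroup containing $H$ contains $y^L$ and
equals $L$. Thus $H$ is not solvable, and by the theorem of Borel and Tits
\cite[\S30.3]{Hu} its Zariski closure $\hat H$ is a connected reductive group.

By Lemma \ref{linearsolvable}, $\FF$ has characteristic zero. So $H$ has
$q^\perp$ type for every prime $q$, and $H$ is torsion free by Fact
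\ref{torality} (1). By Fact \ref{lifting}, all definable subgroups of $H$ are
connected.

The elements of $\hat H$ whose centralizer in $\hat H$ is a maximal torus form
a dense open set $\mathcal R$ \cite[\S2]{St}. Take $h\in H\cap\mathcal R$, and
set
\[ S=C_{\hat H}(h),\qquad Q=H\cap S,\qquad Q_0=Q\cap\mathcal R. \]
Finitely many translates of the nonempty open subset $Q_0$ cover $Q$, so $Q_0$
is generic in $Q$. The group $N_H(S)$ is connected and $Q$ has finite index in
it, so $N_H(S)=Q$. If $g\in H$ and $Q_0\cap Q_0^g\ne\emptyset$, then $g$
normalizes $S$, and so $g\in Q$. A rank computation now gives:
\[ \text{if $Q\le H_1\le H$ with $H_1$ definable, then
$\textstyle\bigcup_{g\in H_1}Q_0^g$ is generic in $H_1$.} \tag{$*$} \]

Extend $S$ to a maximal torus $S_1$ of $L$. Conjugating $y$, we may suppose
that $y\in S_1\le C$. The proper connected reductive subgroup $C$ omits some
root of $L$, and the corresponding reflection is not in the Weyl group of $C$.
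So there is $n\in N_L(S_1)\setminus C$. Then $Q$ fixes the two distinct cosets
$z=C$ and $z'=Cn$.

As $L=CH$, there is $g\in H$ taking $z'$ to $z$. Both $Q$ and $Q^g$ lie in the
connected group $H_z$. By $(*)$, applied to $H_z$ and to $H_{z'}$, there are
$a,b\in H_z$ with $Q_0^a\cap Q_0^{gb}\ne\emptyset$. Then $gba^{-1}\in Q$, so
$g\in H_z$ and $z'=z$, a contradiction.
\end{proof}

\begin{lemma}\label{radical}
Every $2$-torus of $M$ lies in $\sigma(M\oo)\oo$.
\end{lemma}
\begin{proof}
Set $R=\sigma(M\oo)$. By Lemma \ref{normal} it suffices to show that $R\oo$
contains an involution. Suppose that it does not.

Then $T$ has a nontrivial image in $M\oo/R$, so it acts nontrivially on some
simple factor of the socle of $M\oo/R$. By (II) this factor is algebraic. Let
$L_1,\dots,L_s$ be all the algebraic factors of the socle. Their base fields
have characteristic not two, by Fact \ref{sylow2}. Let $N_1$ be the connected
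component of the preimage of $L_1\times\dots\times L_s$. This is a normal
subgroup of $M$ containing an involution, so it contains all the involutions of
$M$.

Write $M=G_\alpha$, and take $i\in I_\alpha$ and $\beta\ne\alpha$. By Fact
\ref{semisimple} (2) we have definable projections $\pi_j$ of $M\oo$ onto
$L_j$. By Lemma \ref{connected},
\[ L_j=\pi_j(C(i))\,\pi_j(G_{\alpha\beta}\oo), \]
and both factors are connected. By Lemmas \ref{notori} and
\ref{factorization}, it follows that $\pi_j(i)=1$ for all $j$. Hence $i\in R$.

Set $E=N_1/R\oo$. This is a connected central extension of
$L_1\times\dots\times L_s$ by a finite group. By Fact \ref{semisimple} (3) it
is a central product of quasisimple algebraic groups $E_1,\dots,E_s$, and these
are permuted by $M$. As $R\oo$ is a $2^\perp$-group, each involution of $E$ is
the image of an involution of $N_1$. So the involutions of $E$ are central, and
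$M$ permutes them transitively.

In Lie rank at least two there are roots $a,b$ with
$\langle b,a^\vee\rangle=-1$, and then $a^\vee(-1)$ is a noncentral involution.
The group $\PGL_2$ also has noncentral involutions. So each $E_j$ is a group
$\SL_2$. Let $z_j$ be its involution, and choose $x_j\in E_j$ with
$x_j^2=z_j$. By transitivity, every involution of $E$ is one of the $z_j$.

Suppose that $s\ge2$. If $z_1=z_2$, then $x_1x_2$ is a noncentral involution.
Otherwise $z_1z_2=z_j$ for some $j>2$, and $x_1x_2x_j$ is a noncentral
involution. So $s=1$, and $E$ has only one involution. But $T$ contains a
four-group, and this embeds in $E$, a contradiction.
\end{proof}

\subsection{The normal closure of $T$}

\begin{notation}
Let $N$ be the subgroup generated by the $M$-conjugates of $d(T)$, and let
$O=N'$. Let $N_\alpha$ be the corresponding subgroup of $G_\alpha$.
\end{notation}

By Lemma \ref{radical}, $N$ is a connected definable solvable normal subgroup
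of $M$. It contains all the involutions and all the $2$-tori of $M$. The group
$O$ is connected and nilpotent. As the maximal $2$-tori of $N$ are conjugate in
$N$, we have $N=O\,d(T)$. The Frattini argument and Fact \ref{tori} (2) give
\[ M\oo=O\,C\oo(T). \tag{$\dagger$} \]
In particular $N/O$ is central in $M\oo/O$.

\begin{lemma}\label{disconnected}
$M$ is not connected.
\end{lemma}
\begin{proof}
Suppose that it is, and let $i,j$ be distinct involutions of $T$. By Fact
\ref{SE} and $(\dagger)$ they are conjugate under $O$, so $ij\in O$. Then all
the involutions of $M$ lie in $O$. By Fact \ref{solvable} there are only
finitely many of them, so they are central in $M$. But $i$ and $j$ are
conjugate.
\end{proof}

For the rest of the paper we fix a prime $p$ dividing $|W|$. It is odd by Lemma
\ref{connected}.

\section{Unipotent subgroups}\label{unipotent}

We show in this section that no nontrivial $p$-unipotent subgroup fixes two
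points.

\subsection{Sylow theory in $G_{\alpha\beta}$}

The group $G_{\alpha\beta}$ may have simple sections of degenerate type, for
which no Sylow theory is available in general. We show that they do not
interfere at the prime $p$.

\begin{lemma}\label{J}
Let $J$ be the subgroup generated by the $p$-unipotent subgroups of $M$. Then
$J/C_J(N)$ is nilpotent.
\end{lemma}
\begin{proof}
Write $\bar O=O/O'$ additively. The preimage of $[\bar O,T]$ in $O$ is a
definable normal subgroup of $N=O\,d(T)$ with abelian quotient. So
$[\bar O,T]=\bar O$. By considering ranks we find a finite subgroup $T_0\le T$
with $[\bar O,T_0]=\bar O$. Then $\sum_{t\in T_0}t$ annihilates $\bar O$.
Consequently a connected definable section of $\bar O$ on which $T$ acts
trivially has exponent dividing $|T_0|$. As $G$ has odd type, such a section is
trivial.

Take a maximal series of connected definable $M\oo$-invariant subgroups of
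$\bar O$, and let $X$ be one of its factors. We claim that
\[ \text{$J$ centralizes $X$.} \tag{$*$} \]
Let $H=M\oo/C_{M\oo}(X)$. The group $O$ acts trivially on $X$, while $T$ does
not. So the image of $d(T)$ is an infinite central subgroup of $H$. By Fact
\ref{linear}, $X$ is a vector space over a definable algebraically closed field
$\FF$, and $H$ is an irreducible subgroup of $\GL(X)$.

If the characteristic of $\FF$ is not $p$, then $\GL(X)$ has no infinite
elementary abelian $p$-subgroup. Hence it has no nontrivial $p$-unipotent
subgroup, and $(*)$ follows. Suppose that the characteristic is $p$. The group
$H/\sigma(H)$ is a quotient of $M\oo/N$, so it has finite Sylow $2$-subgroups.
By Lemma \ref{linearsolvable}, $H$ is solvable. By the Lie--Kolchin theorem $X$
has dimension one, so $H\le\FF^\times$ has no element of order $p$. Again $(*)$
follows.

Thus $J$ stabilizes a finite series of $\bar O$. Each lower central factor of
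$O$ is a $J$-equivariant image of a tensor power of $\bar O$, so $J$ stabilizes
a finite series of each of these factors. It also centralizes $N/O$. The
stability group of a finite series is nilpotent \cite{Ha}, and the lemma
follows.
\end{proof}

\begin{lemma}\label{sylowD}
Let $D=G_{\alpha\beta}$. Then $U_p(D)$ contains every $p$-unipotent subgroup of
$D$, and the Sylow $p$-subgroups of $D/U_p(D)$ are finite and conjugate.
\end{lemma}
\begin{proof}
Let $J_D$ be the subgroup generated by the $p$-unipotent subgroups of $D$. By
Lemma \ref{uniqueness} we have $C_D(N_\alpha)\cap C_D(N_\beta)=1$. So by Lemma
\ref{J}, the connected group $J_D$ is nilpotent. By Fact \ref{solvable} it is
$p$-unipotent, and hence $J_D=U_p(D)$.

The preimage of a $p$-unipotent subgroup of $D/U_p(D)$ is $p$-unipotent. So
this quotient has $p^\perp$ type, and its Sylow $p$-subgroups are conjugate by
Fact \ref{torality} (3). By Lemma \ref{notori} and Fact \ref{torality} (1), its
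connected component has no element of order $p$. So its $p$-subgroups are
finite.
\end{proof}

\subsection{A $p$-subgroup with finitely many fixed points}

\begin{notation}\
\begin{enumerate}
\item $\mathcal P$ is the family of definable solvable $p$-subgroups of $G$ of
bounded exponent which fix at least two points.
\item $P\in\mathcal P$ is chosen of maximal rank and, subject to this, with
$\Fix(P)$ minimal. This is possible by Fact \ref{chain}.
\end{enumerate}
\end{notation}

\begin{lemma}\label{finite}
The set $\Fix(P)$ is finite.
\end{lemma}
\begin{proof}
Let $A$ be the pointwise stabilizer of $\Fix(P)$, a definable group. For
$\gamma\in\Fix(P)$ we have $A\oo\le G_\gamma\oo$. So $\rho_\gamma$ induces a
function from the finite set $A/A\oo$ to the finite set of conjugacy classes of
$W$. It suffices to show that distinct points give distinct functions.

Let $\gamma,\delta\in\Fix(P)$ be distinct, and set $D=G_{\gamma\delta}$. By
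Lemma \ref{sylowD} and the maximality of $\rk(P)$, we have $P\oo=U_p(D)$.
Extend $P/P\oo$ to a Sylow $p$-subgroup $P_1/P\oo$ of $D/P\oo$. Then $P_1$
belongs to $\mathcal P$ and has the same rank as $P$. So $\Fix(P_1)=\Fix(P)$,
and $P_1\le A$.

By Lemma \ref{labels} there is a $p$-element $k\in D$ with
$\rho_\gamma(k)\ne\rho_\delta(k)$. Conjugation in $D$ preserves both classes,
and by Lemma \ref{sylowD} some $D$-conjugate of $k$ lies in $P_1$. So
$\rho_\gamma$ and $\rho_\delta$ differ on $A$.
\end{proof}

\begin{lemma}\label{nounipotent}
No nontrivial $p$-unipotent subgroup of $G$ fixes two points, and $U_p(M)=1$.
\end{lemma}
\begin{proof}
Set $U=P\oo$, and take $\alpha\in\Fix(P)$. By Fact \ref{normalizer} the group
$P_2=U_p(G_\alpha)P$ is nilpotent. The connected group $N_{P_2}\oo(P)$ permutes
the finite set $\Fix(P)$, so it fixes this set pointwise and belongs to
$\mathcal P$. Its rank is therefore at most $\rk(P)$. By Fact \ref{normalizer},
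$P$ has finite index in $P_2$. That is,
\[ U_p(G_\alpha)\le U. \tag{$*$} \]

The group $UN_\alpha$ is connected and solvable. Set $U_1=U_p(UN_\alpha)$. Then
$U\le U_1$ by Fact \ref{solvable}, so $U_1=U\,(U_1\cap N_\alpha)$. By $(*)$,
\[ (U_1\cap N_\alpha)\oo\le U_p(N_\alpha)\le U_p(G_\alpha)\le U. \]
As $U_1$ is connected, it follows that $U_1=U$. Hence $N_\alpha$ normalizes
$U$.

This holds for each $\alpha\in\Fix(P)$, and there are at least two such points.
By Lemma \ref{uniqueness}, $U=1$. The first assertion now follows from the
maximality of $\rk(P)$, and the second from $(*)$.
\end{proof}

\section{Case II, conclusion}\label{conclusion}

As $U_p(M)=1$, Fact \ref{solvable} shows that the $p$-elements of $O$ form a
$p$-torus $S$. This torus is normal in $M$, and so it is central in $M\oo$.

\begin{lemma}\label{notorsion}
For $\alpha\ne\beta$, the group $G_\alpha\oo\cap G_\beta\oo$ has no element of
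order $p$.
\end{lemma}
\begin{proof}
By Lemma \ref{uniqueness}, it suffices to show that each $p$-element $x$ of
$M\oo$ centralizes a maximal $2$-torus of $M$.

By $(\dagger)$ and Fact \ref{lifting}, the coset $xO$ contains a $p$-element
$y\in C(T)$. The group $O\langle x\rangle$ has $p^\perp$ type. Its subgroups
$S\langle x\rangle$ and $S\langle y\rangle$ cover $O\langle x\rangle/O$ and
contain all the $p$-elements of $O$, so they are Sylow $p$-subgroups. By Fact
\ref{torality} (3) they are conjugate, and the second centralizes $T$.
\end{proof}

\begin{notation}
Fix a point $\alpha$ and an involution $w\notin I_\alpha$. Using Lemma
\ref{labels}, fix a $p$-element $k\in K(\alpha,w)$ with $k\notin G_\alpha\oo$.
\end{notation}

\begin{lemma}\label{Ck}
The group $C(k)$ is a $2^\perp$-group, and it is not contained in $G_\alpha$.
\end{lemma}
\begin{proof}
Suppose that the involutions $kw$ and $w$ fix the same point $\epsilon$. Then
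both lie in $N_\epsilon$, and $k^2=[w,k]$ is a $p$-element of $N_\epsilon'$. So
$k^2$ is central in $G_\epsilon\oo$, and hence commutes with $w$. This is
impossible, as $w$ inverts $k$. So the two fixed points are different, and
$C(k)$ is a $2^\perp$-group by Lemma \ref{midpoint}.

By Fact \ref{tori} (1), it follows that $k$ lies in no $p$-torus. By Fact
\ref{torality} (1), $C(k)$ contains a nontrivial $p$-unipotent subgroup. So by
Lemma \ref{nounipotent}, $C(k)$ does not fix both $\alpha$ and $\alpha^w$. As
$w$ normalizes $C(k)$, this group fixes neither point.
\end{proof}

\begin{lemma}
Case II cannot occur.
\end{lemma}
\begin{proof}
Take $c\in C(k)\setminus G_\alpha$, and set $\gamma=\alpha^c$ and
$D_0=G_\alpha\oo\cap G_\gamma\oo$. The element $k$ fixes $\alpha$ and $\gamma$,
so it normalizes $D_0$. By Lemmas \ref{midpoint} and \ref{connected}, the coset
$G_\alpha\oo c$ contains an involution $u$. This involution interchanges
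$\alpha$ and $\gamma$, so it also normalizes $D_0$.

The coset $G_\alpha\oo c$ is invariant under conjugation by $k$. Hence
$u^ku\in G_\alpha\oo$. As $u$ inverts $u^ku$, this element lies in
$G_\gamma\oo$ as well. So $k$ and $u$ commute modulo $D_0$.

Set $H=D_0\langle k,u\rangle$. Then $H/D_0$ is a finite cyclic group of even
order, generated by the image of $ku$. By Fact \ref{lifting}, the abelian group
$d(ku)$ contains an involution and a $p$-element $k'\in kD_0$. By Lemma
\ref{notorsion}, $H$ has $p^\perp$ type and each of its $p$-subgroups embeds in
$H/D_0$. So $\langle k\rangle$ and $\langle k'\rangle$ are Sylow $p$-subgroups
of $H$, and they are conjugate by Fact \ref{torality} (3). As $k'$ centralizes
an involution, so does $k$. This contradicts Lemma \ref{Ck}.
\end{proof}

Together with \S\ref{central}, this proves Theorem \ref{main}.

\end{document}
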